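\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\begin{center}
Claude. Autonomous unpublished manuscript\\[.3in]
{\large\bf A four-spin function of the percolation model in closed form.}
\end{center}

\noindent\underline{Abstract.}

We count percolation configurations with the weight $2^N+2(-1)^N$, where $N$ is the number of interfaces that separate four bulk spins two from two. Starting from the bootstrap formula for loop models, an infinite sum of integrals of conformal blocks, we sum this four-point function exactly. The result is hypergeometric, and it equals Dotsenko's Coulomb gas integral times an explicit constant. The channel $\Delta=5/8$ carries a logarithm and is accompanied by a channel $\Delta=-1/24$. A two-parameter family of four-spin functions is summed in the same way. The interpretation in terms of percolation assumes that the bootstrap formula, proved for dilute loop models, remains valid at the percolation point.

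\section{Introduction.}

The four-point functions of the Potts and percolation models have been studied intensively over the last ten years. Dotsenko \cite{D16} noticed that at the percolation point four spins, of dimension $\Delta_\sigma=5/96$, can be screened by two charges. This gives the integral
\begin{equation}
I(z)=|z(1-z)|^{25/24}\int d^2u_1\,d^2u_2\,|u_1-u_2|^{8/3}\prod_{i=1,2}|u_i(u_i-1)(u_i-z)|^{-5/3}. \label{I}
\end{equation}
He reduced it to a single block of dimension $5/8$ and left open its relation to the lattice model. He returned to the limiting procedure in \cite{D19}.

The cluster connectivities were then studied by the bootstrap \cite{boot}, and a logarithm in their expansion was established in \cite{CF}. General formulas are now available for loop models. A four-point function is an infinite discrete sum of blocks when the central charge is generic \cite{Letter}. It is also an infinite sum, over homotopy classes of loops, of integrals of blocks \cite{CLE}. For percolation, closed forms are known when the four points are on a boundary \cite{bdy}. We know of none for four spins in the bulk.

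In this paper we obtain one. Keep the configurations in which no interface separates one of the points $0,z,1,\infty$ from the other three. Let $Z_N$ be the renormalised probability of such a configuration with exactly $N$ interfaces separating the points two from two. Define
\begin{equation}
G(z)=\sum_{N\ge0}\big(2^N+2(-1)^N\big)Z_N=3Z_0+6Z_2+6Z_3+18Z_4+\dots \label{G}
\end{equation}
The weight counts closed walks of length $N$ on a triangle. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, we shall find
\begin{equation}
G(z)=\frac{C_0\,I(z)}{2\pi^2\gamma(\frac16)^4\gamma(\frac23)^2},\qquad
C_0=\frac{2^{13/3}\pi^3\,\Gamma(\frac13)^2}{3^{3/2}\,\Gamma(\frac23)^4\,\Gamma(\frac14)^4}\simeq1.486, \label{main}
\end{equation}
and, explicitly,
\begin{equation}
G(z)=C_0\Big(\frac{27}4\Big)^{1/9}|z(1-z)|^{-5/72}
\left\{|y_0|^2+\frac{(3+6\ln6)|y_1|^2-\re(\bar y_1y_2)}{18\,\gamma(\frac13)^3}\right\}. \label{hyp}
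\end{equation}
Here $y_0=y(-\frac1{18})$, $y_1=y(\frac5{18})$ and $y_2=\partial_ey(\frac5{18})$, where
\begin{equation}
y(e)=\sum_{n\ge0}\frac{(e)_n(e+\frac13)_n(e+\frac23)_n}{(e+\frac{19}{18})_n(e+\frac{13}{18})_n^2}\,K^{e+n},
\qquad K=\frac{27z^2(1-z)^2}{4(1-z+z^2)^3}. \label{y}
\end{equation}
The series are continued analytically outside $|K|<1$. The functions $y_0$ and $y_1$ are of type ${}_3F_2$.

So the integral (\ref{I}) is a percolation observable. It does contain the channel $5/8$, but it is not the single block of \cite{D16}; the difference is explained in Section 4. The function $G$ is one member of a two-parameter family, which is summed in eq.~(\ref{family}).

Weights given by traces come from height models \cite{Pas}. They are used in \cite{Letter,CLE} to get finite sums of blocks when one external field is degenerate. A Coulomb gas formula with the other screening charge is also predicted in \cite{CLE}. Neither applies to four spins at $c=0$: the spin is not degenerate, and that neutrality condition has no solution.

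We use one input which is not proved for percolation, eq.~(\ref{input}) below. Everything else is derived from it, and the identities among conformal blocks and integrals do not depend on it. We do not obtain finite formulas for the four connectivities separately.

\section{Presentation of the observable and of the method.}

Consider critical site percolation on the triangular lattice, in the scaling limit. We normalise probabilities so that two points lie in one cluster, of either colour, with probability $|z_1-z_2|^{-4\Delta_\sigma}$. Then $Z_0$ corresponds to four points in one cluster. For $N\ge1$ the points lie by pairs in two clusters, which have the same colour when $N$ is even.

Disjoint loops that separate the points two from two belong to the same homotopy class $C$. Hence $Z_N=\sum_CZ_{N,C}$ for $N\ge1$. Put
\[
z=\theta_2(0|\tau)^4/\theta_3(0|\tau)^4,\qquad q=e^{i\pi\tau}.
\]
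The classes are labelled by coprime pairs $\pm(c,d)$. To each of them corresponds $\tau_C=(a\tau+b)/(c\tau+d)$, with $ad-bc=1$, defined up to an integer. The pair $(0,1)$ is the circle around $0$ and $z$.

Give each of the $N$ loops a sign, and sort the configurations by the sum $k$ of the signs. This defines the sectors of \cite{Letter}:
\begin{equation}
H_0=\sum_{j\ge0}\binom{2j}{j}Z_{2j},\qquad
H_{k,C}=\sum_{j\ge0}\binom{k+2j}{j}Z_{k+2j,C}\quad(k\ge1). \label{H}
\end{equation}

\head{The bootstrap formula.}
The loop model has central charge $1-6(\beta-\beta^{-1})^2$, and percolation is $\beta^2=2/3$. We write the channel momentum as $P=p/6\beta$, so that $\Delta=(p^2-1)/24$. The spin has $p=3/2$, and $\Delta=5/8$ is $p=4$.

Let $\mathsf F_P$ be the Virasoro block of four spins. Let $D(P)$ be the product of structure constants of $c\le1$ Liouville theory \cite{RS}, recalled in Appendix C. For the class $(0,1)$ the formula is
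\begin{equation}
H_{k,C}=\mathrm{const}\int_{\R+i\delta}dP\;D(P)\,\mathsf F_P(z)\,\mathsf F_P(\bar z)\,x^k,
\qquad x=e^{2\pi i\beta P},\quad\delta>0. \label{input}
\end{equation}
The same integral with $k=0$, and the same constant, gives $H_0$. The other classes follow by crossing.

This restates Theorems 1.1 and 1.2 of \cite{CLE}. The second gives $H_0$. The first gives $Z_{N,C}$ as the same integral with $(x^{-1}-x)(x+x^{-1})^{-N-1}$ in place of $x^k$. For small $x$, the sum (\ref{H}) of these factors is $x^k$.

The theorems are proved for $1<\beta^2<3/2$ and for external dimensions below that of the spin, which is the limiting case. Their extension to percolation is announced in Section 1.5 of \cite{CLE}. We take (\ref{input}) at $\beta^2=2/3$ as our starting point.

\head{The integrand at $c=0$.}
In Zamolodchikov's form \cite{Zam}, with $\eta=\eta(\tau)$ the Dedekind function,
\[
\mathsf F_P=2^{-4/9}[z(1-z)]^{-5/144}\eta^{-4/3}(16q)^{p^2/24}h_p(q),\qquad h_p=1+O(q^2).
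\]
Define
\begin{gather}
\rho(p)=\prod_\pm\frac1{\Gamma(\frac{2\pm p}3)\Gamma(\frac{1\pm p}4)},\qquad
t(p)=\frac1{(1+2\cos\frac{2\pi p}3)\cos\frac{\pi p}2}, \label{rhot}\\
A(p)=A(p;\tau)=\rho(p)\,q^{p^2/24}h_p(q),\qquad\bar A(p)=\overline{A(\bar p)}. \label{A}
\end{gather}
Appendix C shows that $16^{2P^2}D(P)$ is proportional to $t\rho^2$. Therefore (\ref{input}) becomes
\begin{equation}
H_{k,C}=\cN\,|z(1-z)|^{-5/72}\left[|\eta|^{-8/3}\int_{\R+i\delta}dp\;t(p)\,e^{i\pi kp/3}A(p)\bar A(p)\right]_{\tau\to\tau_C}. \label{Hk}
\end{equation}
The constant, also found in Appendix C, is $\cN=2^{22/9}3^{-3/2}\pi^3\Gamma(\frac13)^2$.

Appendix A gives $A(p)$ as a double integral of theta functions. It is even and entire in $p$, and holomorphic in $\tau$. It obeys a bound
\begin{equation}
|A(p)|\le c_1\,e^{-c_2(\re p)^2+c_3(\im p)^2},\qquad c_i>0. \label{bound}
\end{equation}
Entire functions with such a bound form a class that is stable under Fourier transformation.

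Introduce the operators
\[
Uf(p)=e^{i\pi p/12}f(p),\qquad Tf(p)=f(p+1),\qquad
\cF f(p)=\frac1{\sqrt{24}}\int_\R dp'\,e^{i\pi pp'/12}f(p').
\]
They satisfy $TU=e^{i\pi/12}UT$, $\cF U=T\cF$ and $\cF T=U^{-1}\cF$. Introduce also the Laurent polynomials
\begin{equation}
s(X)=-(X^4-X^{-4})(X^3-X^{-3}),\qquad r(X)=\tfrac12(X^8+1+X^{-8})(X^6+X^{-6}).
\end{equation}
Then $r(U)=1/t(p)$. The crossing transformation of the blocks, derived in Appendix B, is
\begin{equation}
s(T)A=s(U)B,\qquad B=\cF\tilde A,\qquad\tilde A(p)=(-i\tau)^{-2/3}A(p;-1/\tau). \label{key}
\end{equation}

\head{The method.}
By (\ref{key}), the sectors with $k$ divisible by 3 transform like the winding sectors of a boson on the torus. Their sum over all classes can then be done by Poisson summation, as for the partition functions of \cite{DSZ}.

\section{Calculation of the function $G$.}

For integers $m,n$ define
\begin{equation}
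W_{m,n}(\tau)=|\eta|^{-8/3}\int_{\R+i\delta}dp\;t(p)\,e^{i\pi mp}A(p+6n)\bar A(p-6n). \label{W}
\end{equation}
The bracket in (\ref{Hk}), for $k=3m$, is $W_{m,0}(\tau_C)$.

\head{Modular transformation of $W_{m,n}$.}
We shall show that (\ref{W}) does not depend on the sign of $\delta$, and that
\begin{equation}
W_{m,n}(\tau+1)=W_{m+n,n}(\tau),\qquad W_{n,-m}(-1/\tau)=W_{m,n}(\tau). \label{mod}
\end{equation}
The first relation follows from $A(p;\tau+1)=e^{i\pi p^2/24}A(p;\tau)$. The rest takes three steps.

1) We have the operator identity
\begin{equation}
s(U)\,r(T)\,s(U)=s(T)\,r(U)\,s(T)\equiv M. \label{srs}
\end{equation}
Indeed $U^4$ commutes with $T^6$, and $U^3$ commutes with $T^8$. So the left side is one half of the product of the two operators
\begin{align*}
(U^4-U^{-4})(T^8+1+T^{-8})(U^4-U^{-4})&=U^8+U^{-8}+T^8+T^{-8}-2+\sum_{\epsilon,\epsilon'=\pm1}U^{4\epsilon}T^{8\epsilon'}U^{4\epsilon},\\
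(U^3-U^{-3})(T^6+T^{-6})(U^3-U^{-3})&=\sum_{\epsilon,\epsilon'=\pm1}U^{3\epsilon}T^{6\epsilon'}U^{3\epsilon}.
\end{align*}
Both are unchanged when $U$ and $T$ are exchanged, because $U^jT^{2l}U^j=T^lU^{2j}T^l$. This proves (\ref{srs}).

2) To invert these operators we reduce them to matrices. For complex $\varepsilon,\varphi$ and $j\in\Z$, put
\[
f_{\varepsilon,\varphi}(j)=\sum_{l\in\Z}e^{il\varphi}f(\varepsilon+j+24l),\qquad
\langle g,f\rangle=\sum_{j=0}^{23}g_{\varepsilon,-\varphi}(j)\,f_{\varepsilon,\varphi}(j).
\]
On these 24-dimensional spaces $U$ and $T$ act as matrices, with $U^{24}=e^{2\pi i\varepsilon}$ and $T^{24}=e^{-i\varphi}$. The matrices $s(U)$ and $s(T)$ are symmetric for the pairing. All the zeros of $r$ and $s$ are 24th roots of unity. So $r(U),s(U)$ are invertible for $\varepsilon\notin\Z$, and $r(T),s(T)$ are invertible for $\varphi\notin2\pi\Z$.

The operator $E=U^{12m}T^{12n}$ commutes with $r(U)$ and $r(T)$. It satisfies $Es(U)=(-1)^ns(U)E$ and $Es(T)=(-1)^ms(T)E$. Let $Y$ be the common value of the two sides of (\ref{key}), so that also $\bar Y=s(T)\bar A=s(U)\bar B$. For generic $\varepsilon,\varphi$, eq.~(\ref{srs}) gives
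\begin{equation}
\Phi(\varepsilon,\varphi)\equiv(-1)^n\langle\bar A,r(U)^{-1}EA\rangle
=(-1)^{m+n}\langle\bar Y,M^{-1}EY\rangle
=(-1)^m\langle\bar B,r(T)^{-1}EB\rangle. \label{Phi}
\end{equation}
The first expression is holomorphic for $\varepsilon\notin\Z$, and the last for $\varphi\notin2\pi\Z$. Thus $\Phi$ can be singular only at isolated points of $\mathbb C^2$. By Hartogs' theorem it is entire.

3) The function $\Phi$ has period $1$ in $\varepsilon$ and $2\pi$ in $\varphi$. Its average over these periods is therefore independent of $\im\varepsilon$ and $\im\varphi$.

Take $\im\varepsilon=\delta$ in the first expression. The average is
\[
(-1)^n\int_{\R+i\delta}dp\;t(p)\,e^{i\pi mp}\bar A(p)A(p+12n)=|\eta|^{8/3}W_{m,n}(\tau),
\]
where we used $t(p+6)=-t(p)$. So the sign of $\delta$ is irrelevant.

Take $\im\varphi<0$ in the last expression. Then $1/r(T)=\sum_{l>0}t_lT^l$ converges, and we can average term by term. By Parseval's formula the average is
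\[
(-1)^m\sum_{l>0}t_l\int_\R dp\;\bar{\tilde A}\;U^l\,U^{12n}T^{-12m}\tilde A .
\]
Move each contour to $\R+i\delta$ with $\delta>0$, where $\sum t_lU^l=t(p)$. We obtain $|\eta(\tau)|^{8/3}W_{n,-m}(-1/\tau)$. This proves (\ref{mod}).

\head{The sum over the classes.}
By (\ref{mod}), $W_{k,0}(\tau_C)=W_{\pm kd,\pm kc}(\tau)$. The sectors $H_0$ and $H_{3k,C}$ thus fill the lattice of pairs $(m,n)$. For real $\theta,\theta'$ define
\begin{equation}
G_{\theta,\theta'}=3Z_0+\sum_C\sum_{N\ge1}Z_{N,C}\sum_{j=0}^2\Big(2\cos\frac{d\theta+c\theta'+2\pi j}3\Big)^N. \label{Gtt}
\end{equation}
The function (\ref{G}) is $G_{0,0}$. Expand each cosine into exponentials. The sum over $j$ keeps only the total signs divisible by 3, and so
\begin{equation}
G_{\theta,\theta'}=3\cN|z(1-z)|^{-5/72}\sum_{m,n\in\Z}e^{i(m\theta+n\theta')}W_{m,n}. \label{lat}
\end{equation}
Choose the sign of $\delta$ to be that of $m$. Then (\ref{bound}) bounds $W_{m,n}$ by a multiple of $e^{-\pi|\delta m|-c_2n^2}$, for any $|\delta|$. The sum converges absolutely, and it is entire in $\theta$.

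Now consider, for $\varepsilon\notin\Z$, the function of period 2
\[
g(\varepsilon)=\sum_{n\in\Z}e^{in\theta'}\sum_{p\in\varepsilon+2\Z}t(p)A(p+6n)\bar A(p-6n).
\]
Its Fourier coefficients on the line $\im\varepsilon=\delta$ are given by (\ref{W}). Hence the sum in (\ref{lat}) equals $2|\eta|^{-8/3}g(-\theta/\pi)$, and $g$ has no poles.

Write $p-6n=\varepsilon+2\lambda+12l$ and $p+6n=\varepsilon+2\lambda+12l'$, with $\lambda=0,\dots,5$. Then $n=l'-l$ and $t(p)=(-1)^{l+l'}t(\varepsilon+2\lambda)$. The sums over $l$ and $l'$ factorise. With
\begin{equation}
\cA(p)=\sum_{l\in\Z}(-1)^le^{il\theta'}A(p+12l), \label{cA}
\end{equation}
we obtain
\begin{equation}
G_{\theta,\theta'}=6\cN\,|z(1-z)|^{-5/72}|\eta|^{-8/3}\sum_{\lambda=0}^5
t\Big(2\lambda-\frac\theta\pi\Big)\,\Big|\cA\Big(2\lambda-\frac\theta\pi\Big)\Big|^2. \label{family}
\end{equation}
For $\theta\in\pi\Z$ the poles of $t$ cancel in the sum, which is understood as a limit. The sum over classes and the integral over momenta have been replaced by six holomorphically factorised terms.

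The average over $\theta,\theta'\in\{0,\pi\}$ keeps even $N$ only, with weight $2^N+2$. This gives a sum rule for the usual connectivities of open clusters. Normalised by the open two-point function, they satisfy $P_{aaaa}=2Z_0$ and $P_{aabb}+P_{abab}+P_{abba}=2(Z_2+Z_4+\dots)$. Therefore
\begin{equation}
3P_{aaaa}+6(P_{aabb}+P_{abab}+P_{abba})+2\!\!\sum_{N=4,6,\dots}\!\!(2^N-4)Z_N=\frac12\sum_{\theta,\theta'\in\{0,\pi\}}G_{\theta,\theta'} .
\end{equation}

\head{The case $\theta=\theta'=0$.}
The function $s(U)$ vanishes for $p\in3\Z$. By (\ref{key}), the difference $A(p+4)-A(p-4)$ therefore has period 6 on $3\Z$. It also tends to zero at infinity, so
\begin{equation}
A(p+4)=A(p-4),\qquad p\in3\Z. \label{felder}
\end{equation}
The function $\cA$ is now even, and $\cA(p+12)=-\cA(p)$. This gives $\cA(6)=0$ and $\cA(10)=-\cA(2)$. But (\ref{felder}) gives $\cA(10)=\cA(2)$. Hence $\cA(\pm2)=0$.

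Since $t$ has only simple poles at $p=\pm2$, the terms $p=0,\pm4$ alone survive in (\ref{family}). We have
\[
t(0)=\frac13,\qquad t(4+\varepsilon)=t(-4-\varepsilon)=-\frac{\sqrt3}{2\pi\varepsilon}-\frac16+O(\varepsilon).
\]
The poles at $p=4$ and $p=-4$ cancel, and leave
\begin{equation}
G=2\cN\,|z(1-z)|^{-5/72}|\eta|^{-8/3}
\Big\{|\cA(0)|^2-|\cA(4)|^2-\frac{6\sqrt3}\pi\re\big[\overline{\cA(4)}\,\cA'(4)\big]\Big\}. \label{three}
\end{equation}

By (\ref{felder}) and evenness, $A(4+12l)=A(4-12l)$. The term in $\ln q$ of $\cA'(4)$ is therefore $\frac13\cA(4)\ln q$. Up to power series in $q^2$ that vanish at $q=0$,
\[
\cA(0)\simeq\rho(0),\qquad q^{-2/3}\cA(4)\simeq\rho(4),\qquad
q^{-2/3}\big[\cA'(4)-\tfrac13\cA(4)\ln q\big]\simeq\rho'(4).
\]
From (\ref{rhot}),
\[
\rho(0)=\frac1{\Gamma(\frac23)^2\Gamma(\frac14)^2},\qquad
\frac{\rho(4)}{\rho(0)}=\frac{2\Gamma(\frac23)^2}{\Gamma(\frac13)},\qquad
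\frac{\rho'(4)}{\rho(4)}=-\frac12-\frac\pi{6\sqrt3}-\frac{\ln3}2 .
\]
With $q\simeq z/16$ this gives
\begin{equation}
G=C_0|z|^{-7/24}\Big\{(1+\dots)+\frac{|z|^{4/3}}{2^{4/3}\gamma(\frac13)^3}\Big(\ln\frac{48\sqrt3}{|z|}+\frac32+\dots\Big)\Big\}, \label{ope}
\end{equation}
where $C_0=2^{17/9}\cN\rho(0)^2$ is the constant in (\ref{main}). The dots are corrections by integer powers of $z$ and $\bar z$. The channels are $\Delta=-1/24$ and a logarithmic pair with $\Delta=5/8$.

\head{The differential equation.}
The lattice sum (\ref{lat}) is modular invariant at $\theta=\theta'=0$. So the function (\ref{three}) is single valued and crossing symmetric:
\[
G(z)=G(1-z)=|z|^{-4\Delta_\sigma}G(1/z).
\]
We use a Wronskian argument, as in \cite{MMS}. Suppose that a function with these properties is a nondegenerate Hermitian form in $R$ independent holomorphic functions. Suppose that they behave as $z^{\Delta_i-2\Delta_\sigma}$ at $z=0$, possibly with logarithms.

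Their span is generated by the $\bar z$ derivatives of the function at fixed $\bar z$. It is therefore preserved by monodromy and by crossing. Put $L=R(R-1)/2$. The Wronskian is a nonzero polynomial times $[z(1-z)]^{\sum(\Delta_i-2\Delta_\sigma)-L}$, and it is $O(z^{-\sum\Delta_i-L})$ at infinity. Hence
\begin{equation}
0\le\text{degree of the polynomial}\le\frac{R(R-1)}2-\sum_{i=1}^R(3\Delta_i-4\Delta_\sigma). \label{fuchs}
\end{equation}

For (\ref{three}) we have $R=3$ and $\Delta_i=-\frac1{24},\frac58,\frac58$. The right side is zero. So the three functions solve a Fuchsian equation of third order, singular only at $0,1,\infty$.

Write them as $[z(1-z)]^{25/48}f$. The exponents of $f$ are $0,0,-\frac23$ at $z=0$ and at $z=1$, and $1,\frac53,\frac53$ at infinity. These exponents fix the equation
\begin{equation}
z^2(z-1)^2f'''+\tfrac{11}3z(z-1)(2z-1)f''+\big(\tfrac53+\tfrac{103}9z(z-1)\big)f'+\tfrac{25}{18}(2z-1)f=0 \label{ode}
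\end{equation}
up to an additional term $\mathrm{const}\cdot f$. That term is excluded by the symmetry $z\to1-z$.

To solve (\ref{ode}), note that $y_0,y_1,y_2$ in (\ref{y}) satisfy
\[
\big[(\vartheta+\tfrac1{18})(\vartheta-\tfrac5{18})^2-K\,\vartheta(\vartheta+\tfrac13)(\vartheta+\tfrac23)\big]y=0,\qquad\vartheta=K\partial_K .
\]
The exponents are $0,\frac12,1$ at $K=1$ and $0,\frac13,\frac23$ at $K=\infty$, without logarithms. The map $K(z)$ is ramified to orders 2 and 3 over these values. So their preimages are regular points of the equation in $z$.

The functions $[z(1-z)]^{-5/144}y_i$ thus solve an equation with the same singular points, exponents and symmetry as our three functions. The two equations coincide. Single valuedness at $z=0$ allows only the terms $|y_0|^2$, $|y_1|^2$ and $\re(\bar y_1y_2)$. Their coefficients are read from (\ref{ope}), with $K\simeq27z^2/4$. The result is (\ref{hyp}).

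\section{Consistency check: comparison with the Coulomb gas integral.}

The integral (\ref{I}) converges absolutely. For one variable the integrand behaves as $|u|^{-5/3}$ near $0,z,1$, and as $|u|^{-7/3}$ at infinity. When both variables approach one of these points, it scales with degree $-2/3$ at $0,z,1$ and with degree $-22/3$ at infinity. Changes of variables show that $I$ is crossing symmetric.

By \cite{DF}, the double integrals of $(u_1-u_2)^g\prod u_i^a(u_i-1)^b(u_i-z)^c$ satisfy a Fuchsian equation of third order. It is singular only at $0,1,\infty$, and its coefficients are polynomial in $a,b,c,g$. The exponents at $z=0$ are
\[
0,\qquad a+c+1,\qquad2(a+c+1)+g .
\]
At $z=1$ they are the same, with $b$ in place of $a$. At infinity they are
\[
-2c,\qquad-(a+b+2c+g+1),\qquad-(2a+2b+2c+g+2).
\]
For generic parameters the two-dimensional integral is a Hermitian form in the solutions. It is analytic in the parameters where it converges, so it still satisfies the equation at $a=b=c=-5/6$, $g=4/3$. There the exponents are those of (\ref{ode}), and the equation is symmetric under $z\to1-z$. So it is eq.~(\ref{ode}).

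As $z\to0$, the leading term of $I$ has one charge at distance $O(|z|)$ from the origin and the other at distance $O(1)$:
\[
I\simeq2|z|^{-7/24}\int\frac{d^2u}{|u(u-1)|^{5/3}}\int\frac{d^2u}{|u|^{2/3}|u-1|^{5/3}}
=2\big[\pi\gamma(\tfrac16)^2\gamma(\tfrac23)\big]^2|z|^{-7/24}.
\]
The difference of the two sides of the first equation in (\ref{main}) therefore has no channel $-1/24$. If it were not zero, it would be a form of rank $R=1$ or $2$, with all $\Delta_i=5/8$. The right side of (\ref{fuchs}) would then be $-5/3$ or $-7/3$, which is impossible. This proves (\ref{main}).

\head{The single block.}
The case $R=1$ of the same argument shows that the modulus squared of one block with $\Delta=5/8$ cannot be single valued and crossing symmetric.

In \cite{D16} the channels $p_0$ and $p_2$ are treated as identical, and the coefficient of $p_0$ is found to have a pole. But the regularisation used there gives the charges $p_0=2\alpha_\sigma+\epsilon$ and $2\alpha_0-p_2=2\alpha_\sigma-\epsilon$. The two coefficients contain the factors $\gamma(\mp2\epsilon/\alpha_+)$, whose poles are opposite. They cancel and leave the logarithm in (\ref{ope}), by the mechanism described in \cite{SV}. No rescaling by $\epsilon$ is needed, and the channel $-1/24$ remains.

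The block of \cite{D16} is the coefficient of this logarithm. It has the closed form
\begin{equation}
F_{p_0}(z)=(1-z)^{25/48}(1-z+z^2)^{-5/6}\;{}_3F_2\big(\tfrac5{18},\tfrac{11}{18},\tfrac{17}{18};\tfrac43,1;K\big).
\end{equation}
The regular solution of (\ref{ode}) is
\[
f=1+\tfrac56z+\tfrac{95}{128}z^2+\tfrac{14135}{20736}z^3+\tfrac{2537315}{3981312}z^4+\dots
\]
Multiplying by $(1-z)^{25/48}$ gives the coefficients $\frac5{16}$, $\frac{845}{4608}$, $\frac{3185}{24576}$, $\frac{4257635}{42467328}$. These are the values found in \cite{D16} from the Virasoro algebra.

\head{Checks of the starting point.}
The sector $H_0$ is crossing symmetric by its definition. Its expression (\ref{Hk}) is crossing symmetric too, by the case $m=n=0$ of (\ref{mod}).

Eq.~(\ref{Hk}) also gives the leading behaviour of $Z_0$, by eq.~(\ref{lead}) with $p=3/2$:
\[
Z_0\simeq2^{-5/12}\,\frac{(t\rho^2)(\frac32)}{(t\rho^2)(1)}\,|z|^{-2\Delta_\sigma}\simeq0.522\,|z|^{-2\Delta_\sigma}.
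\]
The coefficient should be one half of the square of the three-point constant $1.022$ of \cite{DV}, and it is. The factor one half comes from counting clusters of both colours.

\appendix

\section{Integral representation of the blocks $A(p)$.}

We show that $A=-J/(4\sqrt\pi\,\Gamma(\frac13))$, where
\begin{equation}
J(p)=\eta^{13/2}q^{p^2/24}\int_{-1/2}^{1/2}du\int_{-1/2}^{1/2}dv\;
e^{2\pi ip(u/3-v/4)}\,\frac{\theta_2(u)^{-2/3}\,\theta_2(v)^{1/2}}{\theta_1(u-v)^2}. \label{J}
\end{equation}
Here $\theta_1(u)$ vanishes on $\Z+\tau\Z$, and $\theta_2(u)=\theta_1(u+\frac12)$. Powers are defined by the product formulas. The contours are arcs close to the real segment, with $u$ above $v$. They meet only at their ends, at nonzero angles.

Call $a$ and $b$ the exponents of the two functions $\theta_2$. The integral is defined by analytic continuation from $\re a,\re b>2$. One variable near an end produces poles at $a$ or $b=-1,-2,\dots$. Both variables near ends produce poles at $a+b=0,-1,\dots$. The point $a=-\frac23$, $b=\frac12$ is regular, so Cauchy's theorem and changes of variables can be used there. The double integral is entire in $p$ and of exponential type, which gives (\ref{bound}).

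\head{Reduction to the torus.}
We use the identity proposed in \cite{FLNO} and proved in \cite{HJS}. Consider the sphere block with parameter $\beta$, external momenta $\frac1{4\beta},\frac1{4\beta},\frac1{4\beta},P_4$ and channel momentum $P$. Its series $h$ equals that of the torus one-point block with nome $q^2$, parameter $\beta'=\sqrt2\beta$, external momentum $\sqrt2P_4$ and channel momentum $P'=P/\sqrt2$.

For four spins at $c=0$ we have $\beta'^2=4/3$, and
\[
\sqrt2P_4=\frac1{2\beta'}=\frac32\Big(\beta'-\frac1{\beta'}\Big).
\]
This is the momentum of the vertex operator of charge $1/\beta'-\beta'$. It is neutralised by one screening charge $\beta'$ and one screening charge $-1/\beta'$.

Keep this charge and let $\beta'$ vary. Place the vertex operator at $\frac12$, and integrate the screening charges around the cylinder, from this point back to it. For $\re\beta'^2<0$ the integrals converge and have no boundary terms. The screened operator is then a primary field that maps each Fock module to itself \cite{Fel}. Its trace is the torus block, up to a factor independent of $\tau$.

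By Wick's theorem, $\eta$ times this trace is an integral of the form (\ref{J}). The prefactor is $\eta^{6-3a-3b}q^{2P'^2}$ and the exponential is $e^{2\pi i(\nu u+\nu'v)}$, with
\[
a=2-2\beta'^2,\qquad b=2-2\beta'^{-2},\qquad\nu=2\beta'P',\qquad\nu'=-2P'/\beta'.
\]
The identity continues to $\beta'^2=4/3$, order by order in $q$, for nonreal $p$. There $\nu=p/3$ and $\nu'=-p/4$. Hence $J$ is $q^{p^2/24}h_p$ times a function of $p$.

\head{Normalisation.}
That function is found at $q\to0$. We use $(2\sin\pi w)^{-2}=-\sum_{k\ge1}ke^{2\pi ikw}$ for $\im w>0$, and
\[
\int_{-1/2}^{1/2}du\,(2\cos\pi u)^ae^{2\pi i\nu u}=\frac{\Gamma(1+a)}{\prod_\pm\Gamma(1+\frac a2\pm\nu)} .
\]
It equals $-\Gamma(1+a)\Gamma(1+b)\sum_{k\ge1}k\,e_k$, where
\[
1/e_k=\prod_\pm\Gamma\big(1+\tfrac a2\pm(\nu+k)\big)\,\Gamma\big(1+\tfrac b2\pm(\nu'-k)\big).
\]
Put $c_k=e_k(\frac a2+\nu+k)(\frac b2-\nu'+k)$. Then $c_{k+1}=e_k(\frac a2-\nu-k)(\frac b2+\nu'-k)$. Since $b\nu=a\nu'$, we get $c_k-c_{k+1}=(a+b)k\,e_k$. In the convergent region the sum telescopes to $c_1/(a+b)$.

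At our values $a+b=-\frac16$ and $c_1=-\frac43\rho(p)$. This gives $J=-4\sqrt\pi\,\Gamma(\frac13)A$, as stated.

In particular $J$ is even in $p$. The change $(u,v)\to(-u,-v)$ reverses the sign of $p$ and the order of the arcs. So placing $u$ below $v$ gives the same function $J$.

\section{Crossing transformation of the blocks.}

Modular transformations of special torus blocks have been studied in \cite{FSV}. We derive the form (\ref{key}) directly.

Let $\Pi$ be the parallelogram with vertices $\pm\frac12\pm\frac\tau2$. These vertices are zeros of $\theta_3(\xi)$, which has no zero inside $\Pi$. For $\xi,\xi'\in\Pi$ put $w=\xi/3-\xi'/4$ and
\[
\omega_p=\eta^{13/2}q^{p^2/24}e^{2\pi ipw}\,\frac{\theta_3(\xi)^{-2/3}\theta_3(\xi')^{1/2}}{\theta_1(\xi-\xi')^2}\,d\xi\,d\xi' .
\]
Let $\Gamma_h$ be the top side minus the bottom side, both oriented to the right. Let $\Gamma_v$ be the right side minus the left side, both oriented upwards. All sides are bent slightly into $\Pi$, with fixed ends.

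Put $\xi=u+\epsilon\tau/2$ and $\xi'=v+\epsilon'\tau/2$, with $\epsilon,\epsilon'=\pm1$. The product formulas give
\[
\theta_3(\xi)=q^{-1/4}e^{-i\pi\epsilon u}\theta_2(u),\qquad
\theta_1(\xi-\xi')^{-2}=q^{1-\epsilon\epsilon'}e^{2\pi i(\epsilon-\epsilon')(u-v)}\theta_1(u-v)^{-2},
\]
and the first relation holds for the logarithms as well. So $\omega_p$ becomes the integrand of $J(p+4\epsilon-3\epsilon')$. The order of the arcs does not matter, by Appendix A. Therefore
\begin{equation}
\int_{\Gamma_h\times\Gamma_h}\omega_p=J(p+1)+J(p-1)-J(p+7)-J(p-7)=s(T)J. \label{hh}
\end{equation}

The chain $\Gamma_v-\Gamma_h$ is a closed contour. Take the arcs of $\xi$ inside those of $\xi'$, and replace $\Gamma_h$ by $\Gamma_v$ for $\xi$. Then do the same for $\xi'$, taking its new arcs inside those of $\xi$. No pole is crossed. So (\ref{hh}) is also the integral over $\Gamma_v\times\Gamma_v$.

The map $\xi\to\xi/\tau$ sends $\Pi$ to the parallelogram of modulus $-1/\tau$, and $\Gamma_v$ to $-\Gamma_h$. We use the modular transformations of $\theta_1$, $\theta_3$ and $\eta$, together with
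\[
-\tfrac23\xi^2+\tfrac12\xi'^2-2(\xi-\xi')^2=-24w^2 .
\]
They show that the form $\omega_p$ of modulus $-1/\tau$ pulls back to $\omega_p$ with the replacement
\[
q^{p^2/24}e^{2\pi ipw}\ \longrightarrow\ (-i\tau)^{1/6}\exp\Big(-\frac{i\pi(p-24w)^2}{24\tau}\Big).
\]
The Fourier transform $\cF$ of the right side is $(-i\tau)^{2/3}$ times the left side. Hence $\cF s(T)\tilde A=s(T)A$. Since $\cF s(T)=s(U)\cF$, this is eq.~(\ref{key}).

\section{Structure constants and the constant $\cN$.}

Let $\hat\Upsilon(x)=\Upsilon_\beta(\frac{\beta+\beta^{-1}}2+x)$, so that
\[
\ln\hat\Upsilon(x)=\int_0^\infty\frac{du}u\Big[x^2e^{-u}-\frac{\cosh xu-1}{2\sinh\frac{\beta u}2\sinh\frac u{2\beta}}\Big].
\]
For four external momenta $1/4\beta$ the product of structure constants \cite{RS} is, up to a constant,
\[
D(P)=\hat\Upsilon(P)^4\prod_\pm\frac{\hat\Upsilon(\frac1{2\beta}\pm P)^2}{\hat\Upsilon(\frac{\beta-\beta^{-1}}2\pm2P)} .
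\]
For small $P$ this gives
\[
\ln\frac{D(P)}{D(0)}=\int_0^\infty\frac{du}u\Big[(\cosh2Pu-1)\Big(\coth\frac{\beta u}2\coth\frac u{2\beta}-1\Big)
-2(\cosh Pu-1)\frac{\coth\frac u{4\beta}}{\sinh\frac{\beta u}2}\Big].
\]
The second term tends to $-8P^2$ as $u\to0$. Replacing $u$ by $2u$ in it therefore produces the additional term $-8P^2\ln2$. Then put $u=3\beta v$ and $\beta^2=2/3$:
\[
\ln\frac{16^{2P^2}D(P)}{D(0)}=\int_0^\infty\frac{dv}v(\cosh pv-1)\Big[\frac{2\sinh\frac v2}{\sinh\frac{3v}2}-\frac1{\cosh v}\Big].
\]
By Malmsten's formula for $\ln\Gamma$, and then the reflection formula,
\begin{equation}
16^{2P^2}D(P)\ \propto\ \prod_\pm\frac{\gamma(\frac{1\pm p}3)}{\gamma(\frac{1\pm p}4)}=8\pi^4\,t(p)\rho(p)^2 .
\end{equation}

To fix $\cN$, give each separating loop the weight $2\cos\chi$, with $\chi=\pi/3$ or $\pi/2$. Then
\[
\sum_N(2\cos\chi)^NZ_N=H_0+2\sum_C\sum_{k\ge1}\cos(k\chi)\,H_{k,C}.
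\]
As $z\to0$, the classes other than $(0,1)$ require an interface running from the pair $0,z$ to distances of order one. They are subleading.

For the remaining terms, the sum over $k$ replaces $e^{i\pi kp/3}$ in (\ref{Hk}) by
\[
\frac{x^{-1}-x}{x+x^{-1}-2\cos\chi},\qquad x=e^{i\pi p/3}.
\]
This factor is odd in $p$. So the integral is $-i\pi$ times the sum of the residues on the real axis. The leading ones are at $p=\pm3\chi/\pi$, where the factor has residue $3i/\pi$. Thus
\begin{equation}
\sum_N(2\cos\chi)^NZ_N\simeq6\cN\,(t\rho^2)(p)\;|z|^{-5/72}\Big|\frac z{16}\Big|^{p^2/12-2/9},\qquad p=\frac{3\chi}\pi. \label{lead}
\end{equation}

For $\chi=\pi/3$ all the weights are one. The left side then factorises into two two-point functions, and behaves as $|z|^{-5/24}$ with coefficient one. Since
\[
\lim_{p\to1}t\rho^2=\frac{\sqrt3}{16\pi^3\Gamma(\frac13)^2},
\]
we obtain $\cN=2^{22/9}3^{-3/2}\pi^3\Gamma(\frac13)^2$.

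\end{document}
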